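\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\def\co{\colon\thinspace}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Loops of contact structures on the $3$-torus]{The fundamental group
of the space of contact structures on the $3$-torus at an arbitrary base point}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We describe the fundamental group of every overtwisted component of the
space of contact structures on the $3$-torus. With one exception, it is that
of the space of plane fields. In the exceptional case this group is extended
by the augmentation ideal of $\Z[\Z^3]$, tensored with a cyclic group that
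comes from the $3$-sphere.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Xi(M)$ be the space of positive, cooriented contact structures on an
oriented $3$-manifold~$M$, and $\Phi(M)$ the space of cooriented plane fields.
Every tight contact structure on $T^3$ is diffeomorphic to one of
\[ \xi_n=\ker(\cos(n\theta)\,dx-\sin(n\theta)\,dy),\qquad n\in\N,\]
see \cite{giro00,kand97}. Essential loops based at $\xi_n$ were found
in~\cite{gego04} and~\cite{bour06}. Geiges and Klukas~\cite{gekl14} proved
that $\pi_1(\Xi(T^3),\xi_1)\cong\Z$. Giroux and Massot~\cite{gima17} proved
that for every $n$ the group $\pi_1(\Xi(T^3),\xi_n)$ is infinite cyclic,
generated by the shift of $\theta$ through $2\pi/n$.

In this paper we deal with all the remaining base points.
If $\xi$ is overtwisted, Eliashberg's $h$-principle~\cite{elia89} shows that
$\pi_1(\Xi(M),\xi)\to\pi_1(\Phi(M),\xi)$ is onto. It does not determine the
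kernel $N(M,\xi)$, because it requires a fixed overtwisted disc.

Regard $S^3$ as $T^2\times[0,3\pi/2]$, with the $y$-circles collapsed at $t=0$
and the $x$-circles at $t=3\pi/2$, and put
\[ \zeta=\ker(\cos t\,dx+\sin t\,dy),\qquad C=N(S^3,\zeta),\qquad
\xi_*=\xi_1\#\zeta .\]
Here $\zeta$ is the overtwisted structure of Hopf invariant~$-1$, and we shall
see that $C$ is cyclic. Let $H=H^1(T^3;\Z)$. We write $z^v$, $v\in H$, for the
basis of the group ring $\Lambda=\Z[H]$, and $I\subset\Lambda$ for the
augmentation ideal.

\begin{thm}
\label{thm:main}
Let $\xi$ be an overtwisted contact structure on $T^3$.
\begin{itemize}
\item[(a)] If $\xi$ is not isotopic to $\xi_*$, then
$\pi_1(\Xi(T^3),\xi)\to\pi_1(\Phi(T^3),\xi)$ is an isomorphism.
\item[(b)] For the remaining component,
\[ \pi_1(\Xi(T^3),\xi_*)\cong(I\otimes C)\rtimes\pi_1(\Phi(T^3),\xi_*),\]
where the second factor acts on $I$ through an epimorphism onto the group
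$\{\pm z^v\}$ of units of~$\Lambda$.
\end{itemize}
\end{thm}

The group $\pi_1(\Phi(T^3),\xi)$ is a central extension of
$\{v\in H\co v\cup e(\xi)=0\}$ by a quotient of $\Z^3\oplus\Z_2$.
The order of $C$, which is a question about $S^3$ alone, is not determined here.
By a theorem of Chekanov and Vogel~\cite{voge18}, $(S^3,\zeta)$ contains
non-isotopic overtwisted discs, so $C\neq0$, and the computation
in~\cite{voge18} gives $C$ the order two. The proof of Theorem~\ref{thm:main}
uses neither statement, and it is valid whether $C$ is finite or infinite; see
the remark at the end of the paper.

\begin{cor}
\label{cor:fp}
Given that $C\neq0$, the component of $\xi_*$ is the only component of
$\Xi(T^3)$ whose fundamental group is not finitely presented.
\end{cor}

The closest earlier results are those of Dymara~\cite{dyma01} and
Vogel~\cite{voge18} on~$S^3$. For other work on families of overtwisted
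structures see \cite{fern24,femu25}.

We identify $N(M,\xi)$ with a set of classes of overtwisted discs, and we show
that any two such discs in $T^3$ are related by moves modelled on~$\zeta$.
To each move we assign a weight in~$I$. The formula for the weight is suggested
by the Heegaard Floer contact classes computed in
\cite{ghho08,hkm08,mass12,math10}, but no Floer theory is needed.

\section{A split exact sequence}
\label{section:exact}
An overtwisted disc is an embedded disc that is tangent to the contact
structure along its boundary. For a connected contact manifold~$U$, let $K(U)$
be the set of overtwisted discs in its interior, modulo the equivalence relation
generated by disjointness. Call a convex surface \emph{bad} if it has no tight
neighbourhood. By Giroux's criterion~\cite{giro01}, a sphere is bad when its
dividing set is disconnected, and any other surface when it has a contractible
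closed dividing curve. We note three properties of~$K$.

\begin{itemize}
\item[(K1)] An overtwisted disc has a disjoint overtwisted push-off. So discs
that are isotopic through overtwisted discs are equivalent. In particular,
$\Delta$ and $\Delta'$ are equivalent if $\Delta'$ misses $\partial\Delta$,
since $\Delta$ can then be isotoped off $\Delta'$ relative to a collar of its
boundary.
\item[(K2)] All overtwisted discs in the complement of a bad surface are
equivalent, so the surface defines a class. Disjoint bad surfaces define the
same class. If $\partial U$ has a bad component, $K(U)$ is a point.
\item[(K3)] Removing a Darboux ball does not change $K(U)$. Indeed, finitely
many discs can be perturbed off its centre and then pushed out of it by a
contact flow.
\end{itemize}

Let $(M,\xi)$ be compact, connected and overtwisted, with all plane fields
fixed near~$\partial M$. By Gray stability, $\pi_1(\Xi(M),\xi)$ acts on
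$K(M,\xi)$. The following use of the $h$-principle goes back
to~\cite{dyma01,voge18}.

\begin{prop}
\label{prop:split}
The group $N=N(M,\xi)$ acts simply transitively on $K(M,\xi)$. The stabiliser
of a class maps isomorphically onto $\pi_1(\Phi(M),\xi)$, and so it splits the
sequence
\[ 1\longrightarrow N\longrightarrow\pi_1(\Xi(M),\xi)\longrightarrow
\pi_1(\Phi(M),\xi)\longrightarrow1.\]
\end{prop}

\begin{proof}
Eliashberg's theorem~\cite{elia89} says that the inclusion of contact
structures into plane fields is a weak homotopy equivalence, provided that both
are fixed near an overtwisted disc; they may also be fixed near a further
closed set with connected complement. Since $S^2$ is simply connected, any loop
of plane fields can be made constant near a given disc. So the stabiliser maps
onto $\pi_1(\Phi(M))$.

Represent classes by contact embeddings $j$ of a small ball around a standard
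overtwisted disc. Given $j_0,j_1$, choose any path of frames adapted to $\xi$
that joins their derivatives at the centre. Choose an isotopy $\psi_s$ of $M$
inducing this path, with $\psi_1j_0=j_1$. The path $\psi_s^*\xi$ is constant at
the centre of~$j_0$. It is therefore homotopic, relative to its ends, to a path
$\xi'_s$ of contact structures that is constant on the image of~$j_0$. The loop
$(\psi_s)_*\xi'_s$ comes with a null-homotopy in $\Phi(M)$ and carries $j_0$
to~$j_1$. Thus $N$ acts transitively.

If $j_0$ and $j_1$ avoid a third overtwisted disc, all this can be done away
from that disc, and the loop is then contractible in $\Xi(M)$. It follows that
equivalent embeddings are contact isotopic. It also follows that every loop of
adapted frames is induced by a contractible loop in $\Xi(M)$ that carries $j_0$
to itself.

Now let a loop $\xi_s$ in $N$ fix a class. Then there is a loop of contact
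embeddings $j_s$ into $(M,\xi_s)$. A null-homotopy of $\xi_s$ in $\Phi(M)$ turns
it into a loop of frames adapted to~$\xi$, which by the last paragraph we may
take to be contractible. So $j_s$ extends to a disc of embeddings that are
adapted to the null-homotopy at their centres. After pulling back by a disc of
diffeomorphisms we have a fixed overtwisted disc, and $\xi_s$ is contractible.
\end{proof}

\section{Convex surfaces and bypass triangles}
\label{section:convex}
We use convex surfaces, edge-rounding and bypasses as in \cite{giro91,hond00}.
We also use isotopy discretisation~\cite{coli97,hond02}: isotopic convex
surfaces are joined by a finite sequence of convex surfaces in which consecutive
members are parallel and have disjoint interiors. The classification results we
need are the following.

\smallskip
(C1) A tight contact structure on a ball is determined, up to isotopy relative
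to the boundary, by its boundary germ. Its group of contactomorphisms relative
to the boundary is connected \cite{elia92,elmi21}. A tight ball between two
convex discs with common Legendrian boundary is a stack of bypass layers
\cite[Lemma~3.1]{math10}.

\smallskip
(C2) Let $\Sigma$ be a disc, an annulus or a torus. Consider $S^1$-invariant
contact structures $\ker(u\,d\varphi+\beta)$ on $\Sigma\times S^1$ whose
dividing set $\Gamma=\{u=0\}$ meets each boundary circle transversely and
nontrivially. Such a structure $\xi_\Gamma$ is determined by $\Gamma$ up to
equivariant isotopy. It is tight unless $\Gamma$ has a contractible closed
component, in which case the sections $\Sigma\times\{\varphi\}$ are bad. If
$\partial\Sigma\neq\emptyset$, every tight structure of this form near the
boundary is isotopic, relative to the boundary, to $\xi_\Gamma$ for a unique
isotopy class of~$\Gamma$ \cite{giro01,hond00b}.

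\smallskip
(C3) See \cite{giro00,hond00}. A tight $T^2\times[0,1]$ with convex boundary
tori of different slopes can be cut into basic slices and layers with equal
boundary slopes. A tight $T^2\times[0,1]$ with two dividing curves on each
boundary torus is an invariant neighbourhood or a stack of basic slices. A basic
slice with dividing curves in the classes $a,b$ is determined by a sign, its
relative Euler class being $\pm(b-a)$. It can be cut at any intermediate rational
slope into stacks of the same sign. Call the torus between two basic slices
\emph{mixed} if their signs differ. A stack without mixed tori is tight. A stack
with a mixed torus is overtwisted if the slope turns through at least~$\pi$. Two
basic slices with classes $a,a+b,b$ are overtwisted if the middle torus is
mixed, and otherwise form a basic slice.

\smallskip
(C4) The isotopy classes of tight contact structures on $T^3$ are the
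$\xi_{v,n}$, where $n\in\N$ and $v\in H$ is primitive and taken up to sign. Here
$\xi_{v,n}$ is $\xi_n$ in linear coordinates in which $v$ is the class of
$d\theta/2\pi$ \cite{giro00,gima17}.

\smallskip
Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the dividing sets on a disc $D$ obtained from
three parallel chords by rotations through $2\pi/3$. We number them so that the
bypass along an arc across the three chords gives a layer $L_i$ from $\Gamma_i$
to $\Gamma_{i+1}$, with indices mod~$3$. This is Honda's \emph{bypass triangle},
cf.~\cite{huan14,math10}. The attaching arc of $L_{i+1}$ can be taken disjoint
from, and parallel to, that of~$L_i$. If this bypass is attached first, it
creates a closed dividing curve.

The ball $L_i\cup L_{i+1}$ has bad boundary, so it contains a single class of
overtwisted discs. More generally, we have the following fact, which reduces to
the case of three chords by deleting common outermost chords~\cite{math10}.

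\smallskip
(C5) Suppose that a bypass on a disc changes $\Gamma$ to a non-isotopic
$\Gamma'$, and that neither has closed components. Then a cylinder with
$\Gamma'$ at the bottom and $\Gamma$ at the top has bad boundary.

\smallskip
In $(S^3,\zeta)$ we have the overtwisted discs
\[ \Delta_1=\{x=0,\ t\leq\pi\},\qquad\Delta_2=\{y=0,\ t\geq\pi/2\}.\]
Let $B\supset\Delta_1\cup\Delta_2$ be the complement of a small Darboux ball
that is centred on $\{t=0\}$ and invariant under rotations in~$y$.

A \emph{step} in a contact manifold $U$ is a contact embedding
$f\co(B,\zeta)\to U$. We say that it leads from $f(\Delta_1)$ to $f(\Delta_2)$.
Write $\tau_f$ for the contact structure obtained by replacing $f(B)$ with a
tight ball, so that the given structure is $\tau_f\#\zeta$. If $\tau_f$ is
overtwisted, the two ends of the step are equivalent. A \emph{chain} is a
sequence of overtwisted discs in which consecutive members are disjoint or are
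the two ends of a step. We call $U$ \emph{simple} if any two overtwisted discs
in $U$ are joined by a chain.

\begin{lem}
\label{lem:triangle}
The ball $L_1\cup L_2\cup L_3$ is a copy of $(B,\zeta)$, in which the classes of
$L_1\cup L_2$ and $L_2\cup L_3$ are those of $\Delta_1$ and~$\Delta_2$.
\end{lem}

\begin{proof}
The solid tori $V_1=\{t\leq\pi/4\}$ and $V_2=\{t\geq5\pi/4\}$, with boundaries
made convex with two dividing curves, glue to the tight~$S^3$. Insert between
them the bypass triangle that changes the slope successively to those of $\zeta$
at $t=\pi/2$, $\pi$ and $5\pi/4$. The result is $L_1\cup L_2\cup L_3$, capped
off with a tight ball.

Each of the three toric layers is a basic slice. Whatever the signs, $V_1$ with
the first slice is a tight solid torus with two longitudinal dividing curves,
and so is $V_2$ with the third. Cutting $(S^3,\zeta)$ at $t=\pi/2$ and $t=\pi$
gives the same three pieces, and $(x,y)\mapsto(-x,-y)$ reverses the sign of the
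middle one. Hence the result is $(S^3,\zeta)$, and we may take the two cutting
tori to contain $\partial\Delta_2$ and $\partial\Delta_1$. A disc in
$L_1\cup L_2$ then misses $\partial\Delta_1$, and a disc in $L_2\cup L_3$ misses
$\partial\Delta_2$. Now apply (K1) and (K3).
\end{proof}

Suppose that three dividing sets on a surface $\Sigma$ agree outside a disc~$D$,
and restrict on $D$ to $\Gamma_1,\Gamma_2,\Gamma_3$. We call this a \emph{bypass
triple} and keep the notation~$\Gamma_i$. Its \emph{triangle structure} on
$\Sigma\times S^1$ is invariant outside $D\times S^1$ and consists of
$L_1,L_2,L_3$, glued cyclically, inside. Cutting $D\times S^1$ along each of the
three discs gives steps $f_1,f_2,f_3$ with $\tau_{f_i}=\xi_{\Gamma_i}$. By
Lemma~\ref{lem:triangle} they form a closed chain.

\section{The $3$-sphere}
\label{section:sphere}

\begin{prop}
\label{prop:sphere}
Every contact structure on $S^3$, or on a ball with convex boundary, is simple.
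\end{prop}

The configuration in part (i) of the proof is the bypass form of the double
retrograde connection studied in~\cite{voge18}. Parts (ii) and (iii) prove a
version, for embedded spheres, of the relations between bypass decompositions
found in \cite{tian18,bhh23}.

\begin{proof}
By (K2) and (K3) it suffices to treat an overtwisted~$S^3$. A \emph{sweep} is an
increasing sequence of balls with convex boundary, each obtained from the
preceding one by a bypass, such that the first ball and the complement of the
last are tight. A bypass between spheres with connected dividing sets is trivial.
So every sweep contains a bad sphere, and by (K2) it defines a class in~$K(S^3)$.

(i) \emph{Exchanging two consecutive disjoint bypasses changes the class by at
most one step.} This is clear unless the sphere between the two bypasses is the
only bad one, for both orders. In that case the two bypasses are attached to a
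tight ball, and the rest of $S^3$ is a tight ball.

The two attaching arcs cut the positive disc of the initial sphere into pieces
$P_1,P_0,P_2$, with the $i$th arc between $P_i$ and~$P_0$. Think of this as a
graph with edges $P_0P_1$ and $P_0P_2$. The $i$th bypass removes the edge
$P_0P_i$ and adds a band along the other half of its arc. This band starts in
$P_0$ or $P_i$, on a side of the arc prescribed by the orientations, and it ends
in the piece containing the far end of the arc. The dividing set is connected
precisely when the graph is a tree.

The two new edges form a tree, but neither forms a tree with the other old edge.
So the first new edge is $P_0P_2$, the second is $P_0P_1$, and both bands start
in~$P_0$. This fixes the cyclic order of the six points where the arcs meet the
dividing circle. Hence there is only one such configuration, and $S^3$ with its
two classes is unique up to contactomorphism.

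One instance is obtained as follows. Attach $L_1,L_2,L_3$ to a tight ball in
such a way that $\Gamma_3$ gives the bad sphere, and exchange the last two
bypasses. The class is that of $L_1\cup L_2$ before the exchange, and that of
$L_2\cup L_3$ after it. By Lemma~\ref{lem:triangle} this is a step.

(ii) A \emph{lens} is a tight ball between two convex spheres that agree outside
a disc with Legendrian boundary. \emph{If a sweep passes through a lens, its
class does not depend, up to chains, on how the lens is written as a stack of
bypasses.}

Suppose that the top disc has at least three chords, and pick an outermost one.
A bypass along an arc that runs parallel to the boundary, across three
consecutive chord ends, produces an outermost chord whose position depends only
on the arc. Choose the arc so that this is the position of our chord. The bypass
is then trivial on the top disc, so we may insert it there. If the arc is close
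enough to the boundary, it is disjoint from all bypasses of the stack, and we can
move it to the bottom by exchanges. All later discs now contain the chosen chord,
and the other bypasses avoid it.

Ignore this chord and repeat. When at most two chords are left, the remaining
bypasses are trivial, because the lens is tight. The resulting sequence of
attaching arcs does not depend on the original stack. So any two stacks are
reduced to stacks that differ by a contactomorphism of the lens relative to its
boundary, and hence by a contact isotopy, by~(C1).

(iii) Let $\Delta,\Delta'$ be overtwisted discs. Choose spheres $S,S'$ that
separate $\Delta$, respectively $\Delta'$, from another overtwisted disc, and an
isotopy $h_s$ of $S^3$ that takes $S$ to~$S'$. Divide $S^3$ into two small balls
and thin layers parallel to~$S$, and divide the layers into prisms over a
shellable triangulation of~$S$. Order the cells layer by layer, so that each
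prism is attached along a disc and $S$ bounds an initial segment. Take the cells
so small that the image of each star under each $h_s$ lies in a Darboux chart.

By a $C^0$-small change of~$h_s$, make the $1$-skeleton move by a Legendrian
isotopy, in standard form at the vertices, and with negative twisting along each
edge relative to the adjacent faces. This is the construction
of~\cite[Section~2]{cgh09}, with the edges approximated in a one-parameter family
by means of zigzags~\cite{futa97}. After composing with a contact isotopy we may
assume that the cell decomposition is stationary near the $1$-skeleton.

Now apply isotopy discretisation to the faces. We obtain a sequence of
decompositions with convex faces and tight cells. Consecutive ones differ by the
transfer of a lens across one face. By (ii), each decomposition defines a class
up to chains. A transferred lens is attached along a disc whose interior is
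disjoint from all cells that lie, in our order, between the two cells concerned.
So the transfer is a sequence of exchanges, and (i) applies. The first sweep
contains a sphere close to~$S$, so its class is that of~$\Delta$. Likewise, the
last has the class of~$\Delta'$.
\end{proof}

Suppose that a plane field is $T^2$-invariant on a product $T^2\times J$, with
$J$ an interval. A loop of such plane fields, supported in $T^2\times J$,
defines an element of $\pi_2(S^2)$. We call the loop \emph{toric} if this element
is a generator.

\begin{lem}
\label{lem:arf}
A toric loop along a Heegaard torus of $S^3$ is nontrivial in
$\pi_1(\Phi(S^3))=\pi_4(S^2)=\Z_2$.
\end{lem}

\begin{proof}
Trivialise $TS^3$ so that the base point is a constant plane field. After a
homotopy, the Pontryagin surface of the loop is a single Heegaard torus in
$S^3\times S^1$. Along either meridian the trivialisation differs from a
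$T^2$-invariant one by an odd number of turns, since the latter does not extend
over the meridional disc. So the quadratic form of the framed torus takes the
value $1$ on both meridians, and its Arf invariant is~$1$.
\end{proof}

\begin{prop}
\label{prop:cyclic}
The group $C$ is cyclic, generated by the element that takes $[\Delta_1]$ to
$[\Delta_2]$. Elements of $\pi_1(\Xi(S^3),\zeta)\setminus C$ act on $C$ by
inversion.
\end{prop}

\begin{proof}
The contactomorphism $\psi(x,y,t)=(-y,-x,3\pi/2-t)$ exchanges $\Delta_1$
and~$\Delta_2$. In suitable complex coordinates, with arguments $x$ and $-y$, the
plane field $\zeta'=\ker(\cos(t/3)\,dx-\sin(t/3)\,dy)$ is
$\mathrm U(2)$-invariant and $\psi\in\mathrm U(2)$. A path $\psi_s$ in
$\mathrm U(2)$ from the identity to $\psi$ gives a loop $p=((\psi_s)_*\zeta)$.

Let $h$ be a $T^2$-invariant homotopy from $\zeta$ to $\zeta'$ through forms
with nonnegative $dt$-component. In $\Phi(S^3)$ the loop $p$ is homotopic to
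$h\cdot(\psi_*h)^{-1}$. Since $\zeta$ and $\zeta'$ differ by one full turn and
$\psi$ reverses~$dt$, this loop is toric. Thus $p\notin C$.

Let $q$ be the involution that generates the stabiliser of $[\Delta_1]$. We also
have $p^2=1$, because $p^2\in C$ fixes $[\Delta_1]$. A step with tight complement
extends to a contactomorphism of $(S^3,\zeta)$, which is smoothly isotopic to the
identity. So Proposition~\ref{prop:sphere} shows that $p$ and $q$ generate the
fundamental group. Hence $C$ is generated by~$pq$, which both $p$ and $q$ invert.
\end{proof}

\section{Cutting the $3$-torus}
\label{section:cut}
Suppose that $S_0,\dots,S_r$ are surfaces in $U$ with simple complements, and
that each $U\setminus(S_i\cup S_{i+1})$ is overtwisted. Then any overtwisted disc
missing $S_0$ is joined by a chain to any overtwisted disc missing~$S_r$. We
apply this to sequences obtained by isotopy discretisation. The surfaces we use
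can always be isotoped off a given disc.

\begin{lem}
\label{lem:solid}
A solid torus with convex boundary and longitudinal dividing curves is simple.
If it is tight, its group of contactomorphisms relative to the boundary is
connected.
\end{lem}

\begin{proof}
Use meridional discs whose Legendrian boundaries meet the dividing set minimally.
By (C1) we may assume that each layer between consecutive discs is overtwisted or
a tight bypass layer. The complement of a nontrivial bypass layer is overtwisted
by~(C5). The complement of a trivial one is a copy of the complement of a disc.
If that is tight, the solid torus is invariant and tight, by (C1) and~(C2). With
Proposition~\ref{prop:sphere} this proves the first claim.

In the tight case all the bypasses are trivial. So a disc and its image under a
contactomorphism are isotopic through convex discs, and hence contact isotopic
\cite[Section~1]{gima17}. As in~\cite{gekl14}, we conclude with~(C1).
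\end{proof}

Now let $W=T^2\times[0,1]$ have convex boundary tori, not bad and of equal slope.
Choose a free contact circle action on a thin collar of $\partial W$, with orbits
parallel to the dividing curves. We use convex annuli that join the two boundary
tori and are invariant in the collar, where they contain a Legendrian orbit near
each end. If such an annulus is not bad, its dividing curves are parallel to the
orbits. By Giroux's flexibility theorem we may then assume that the action extends
to a neighbourhood of the annulus and preserves it. We treat convex tori in $T^3$
in the same way.

Each component of the complement of one or two disjoint annuli is exhausted by
solid tori whose boundary is bad or has longitudinal dividing curves. So these
components are simple. If they are all tight, (C2) extends the action over~$W$.

\begin{lem}
\label{lem:action}
If $W$ is tight, any two free contact circle actions that extend the one near
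$\partial W$ are conjugate by a contact isotopy relative to the boundary.
\end{lem}

\begin{proof}
For a tight solid torus in place of $W$ this follows from (C2) and
Lemma~\ref{lem:solid}. In~$W$, choose isotopic annuli invariant under the first
and the second action, respectively, and discretise the isotopy. For each pair of
consecutive annuli there is an action preserving both. Consecutive actions agree
outside a tight solid torus.
\end{proof}

If $(T^3,\xi)$ is a cyclic stack of basic slices, then by (C3) its Euler class is
dual to
\begin{equation}
\label{eqn:euler}
\sum\pm2a,
\end{equation}
where the sum is over the mixed tori and $a$ is the class of a dividing curve.
If no torus is mixed, then $\xi$ is tight, as one sees in the infinite cyclic
cover.

\begin{lem}
\label{lem:basic}
Let $\xi$ be overtwisted on $T^3$, with $e(\xi)=0$. Then the complement of an
incompressible basic slice is overtwisted.
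\end{lem}

\begin{proof}
A tight complement would be a basic slice or turn through more than~$\pi$. In
either case only the two boundary tori could be mixed. Their slopes differ, so
by~(\ref{eqn:euler}) neither is mixed, and $\xi$ would be tight.
\end{proof}

\begin{prop}
\label{prop:simple}
The manifold $W$ is simple, and so is $T^3$ with any contact structure.
\end{prop}

\begin{proof}
Take first $U=W$, cut along annuli, and then $U=T^3$, cut along incompressible
tori. In both cases the complement of one surface is then known to be simple.
Let $S_0,\dots,S_r$ be a discretisation in which $S_0$ and $S_r$ miss the two given
discs.

If $U=T^3$ and $e(\xi)\neq0$, choose tori on which $e(\xi)$ is nonzero. They are
all bad, and we are done. If $e(\xi)=0$, refine the sequence by~(C3). By
Lemma~\ref{lem:basic}, consecutive tori with tight complement then have equal
slopes. So in all cases, if $U\setminus(S_l\cup S_{l+1})$ is tight, (C2) gives a
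free contact circle action on $U$ that extends the chosen ones near $S_l$
and~$S_{l+1}$.

Let $i<j$ be consecutive among the indices $l$ for which $U\setminus S_l$ is
overtwisted. We need an overtwisted disc missing $S_i$ that is equivalent to one
missing~$S_j$. This is clear if $j=i+1$ and $U\setminus(S_i\cup S_j)$ is
overtwisted. Otherwise we have an action for each $l=i,\dots,j-1$, and
consecutive actions agree near a surface with tight complement. By
Lemma~\ref{lem:action}, or its analogue for the solid torus, they are all contact
isotopic.

So after a contact isotopy of $S_j$ we have $U=\Sigma\times S^1$, with $\xi$,
$S_i$ and $S_j$ invariant. By~(C2), $U\setminus S_i$ contains an overtwisted disc
close to $\Sigma\times\{0\}$, and $U\setminus S_j$ contains one close to
$\Sigma\times\{\pi\}$. These are disjoint.
\end{proof}

\section{The weight of a step}
\label{section:weight}
Identify $\Phi(T^3)$ with the space of maps $T^3\to S^2$. Let $\Phi_0$ be the
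component of the constant maps. It contains the tight contact structures, and
all $S^1$-invariant ones of Euler class zero. Let $\Phi_*$ be the component
of~$\xi_*$. Its elements lift to maps $T^3\to S^3$ of degree~$\pm1$, so
$\Phi_*\neq\Phi_0$.

The homotopy classes of lifts form an $H$-torsor. Hence $\pi_1(\Phi_*)$ is a
central extension of $H$ by the fundamental group of the space of maps
$T^3\to S^3$. By the Pontryagin construction the latter is
$H_1(T^3)\oplus\Z_2$, where $\Z_2$ is generated by a loop $\eta$ supported in a
ball. Since the degree is $\pm1$, the loops given by translations of $T^3$ project
isomorphically onto $H_1(T^3)$. Let $\widehat H$ be the quotient of
$\pi_1(\Phi_*)$ by these loops. It is an extension of $H$
by~$\langle\eta\rangle$.

A \emph{grading} of a plane field in $\Phi_*$ is a lift to the covering with
group~$\widehat H$. A grading of $\tau\in\Phi_0$ is a grading of $\tau\#\zeta$.
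This does not depend on the frame at which the sum is formed. Indeed, rotating
the frame has no effect, by the symmetry of $(B,\zeta)$. Moving it around $T^3$
gives a translation loop, because translation loops are contractible
in~$\Phi_0$. We fix a grading of the constant plane fields.

For $v\in H$ primitive, let $\gamma_v\in\widehat H$ be the toric loop over $v$
that is based at a constant field and runs along the linear tori dual to~$v$.

\begin{prop}
\label{prop:weight}
There is an isomorphism $\widehat H\cong\{\pm z^v\}$ with $\eta\mapsto-1$ and
$\gamma_v\mapsto-z^v$. There is an equivariant bijection $c$ from the isotopy
classes of graded tight contact structures onto the elements
\[ \pm z^g(1-z^v)^n\in I,\qquad g\in H,\quad v\text{ primitive},\quad n\in\N,\]
under which these elements correspond to the gradings of~$\xi_{v,n}$. Put $c=0$
on overtwisted structures. Then, for a graded triangle structure of Euler class
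zero on $T^2\times S^1$, in any positive linear coordinates,
\begin{equation}
\label{eqn:bypass}
c(\tau_{f_1})+c(\tau_{f_2})+c(\tau_{f_3})=0.
\end{equation}
\end{prop}

\begin{proof}
Write $T^3=T^2\times S^1$. The invariant plane fields in $\Phi_0$ form the space
$\mathcal M$ of maps $T^2\to S^2$ of degree zero. Its fundamental group is an
extension of $H_1(T^2)$ by the cyclic group generated by the Hopf
loop~$\lambda$, which is supported in a disc. Taking the preimage of the pole
$d\varphi$ maps $\pi_1(\mathcal M)$ onto the framed bordism group
$\Omega_1^{\mathrm{fr}}(T^2)=H_1(T^2)\oplus\Z_2$, with kernel
$\langle\lambda^2\rangle$.

The lift of $\lambda\#\zeta$ to a map $T^3\times S^1\to S^3$ has as Pontryagin
link a $\varphi$-circle and a circle in the direction of the loop parameter. A
translation loop has a single diagonal circle in the same homology class. All
three circles have invariant framings, so each is nonzero
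in~$\Omega_1^{\mathrm{fr}}$. Hence $\lambda$ maps to $\eta$, and
$\Omega_1^{\mathrm{fr}}(T^2)$ embeds in~$\widehat H$.

The loop $\gamma_v$ is given by a linear circle with invariant framing, so
$\eta\gamma_v$ lies in the summand $H_1(T^2)$. Any two elements of $H$ come from
a common base~$T^2$. It follows that $\widehat H$ is abelian and that
$v\mapsto\eta\gamma_v$ extends to a splitting. This is the first claim. It also
follows that, for a field in~$\mathcal M$, a stably framed null-bordism over
$T^2$ of the preimage of the pole determines a grading.

For $\xi_\Gamma\in\mathcal M$, this preimage is the set of zeros in
$R=\{u\geq0\}$ of the characteristic vector field, which points out of~$R$. Deform
it to the gradient of a Morse function without interior maxima. Since
$\chi(R)=0$, there are as many sources as saddles. Number the sources and the
saddles, lift them to~$\R^2$, and orient the stable manifolds of the saddles.

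These choices give the boundary matrix of the Morse complex over
$\Z[H_1(T^2)]$. They also give a null-bordism: translate the $i$th source in
$\R^2$ to the head of the oriented stable direction of the $i$th saddle, and
cancel the two. We assign the determinant of the matrix to the resulting grading,
and extend equivariantly. (This is a refined torsion of $R$ in the sense of
Turaev~\cite{tura89}.)

The assignment is well defined. Changing a lift changes the determinant and the
null-bordism by the same element of $H_1(T^2)$, with the appropriate orientation
convention. A transposition in the numbering multiplies both by~$-1$. So does the
reversal of an orientation, since turning a saddle through $\pi$ turns its
framing through~$2\pi$. Handle slides, births and deaths change neither.

If $\Gamma$ has a contractible component, then some component of $R$ has nonzero
Euler characteristic or is an inessential annulus, and the determinant vanishes.
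Otherwise $R$ consists of $n$ essential annuli, $\xi_\Gamma$ is equivariantly
isotopic to some $\xi_{v,n}$, and the determinant is a unit times $(1-z^v)^n$.
The generator of $\pi_1(\Xi(T^3),\xi_n)$ is contractible in~$\Phi_0$, since its
Gauss map takes values in a great circle. So it fixes all gradings, and the
determinant depends only on the graded isotopy class.

To compare different coordinates, grade $\xi_{v,n}$ by contracting its Gauss map
over the hemisphere that contains~$v$. The construction is natural under
$\mathrm{SL}_2(\Z)$ acting on the base, so we may assume that $\theta$ is a base
coordinate. In any two such coordinate systems $\xi_{v,n}$ is given by the same
formula, up to a deformation through structures that depend only on $\theta$ and
are transverse to its level tori. Such a deformation preserves our grading. The
determinant is therefore the same Laurent polynomial in~$z^v$. With (C4), this
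gives the bijection~$c$.

For a bypass triple, choose Morse functions that agree outside~$D$. Inside $D$,
let the $i$th function have three sources $p_1,p_2,p_3$, permuted by the rotation,
and one saddle, with stable manifold oriented from $p_i$ to~$p_{i+1}$. Use a
single lift of~$D$, and make all other choices alike. The three matrices differ
in one column only, and these columns add up to zero. So do the determinants.

It remains to see that the gradings given by these choices induce one and the
same grading of the triangle structure. The $i$th and the $(i+1)$st differ by a
loop supported in $D\times S^1$, and hence by a sign~$\varepsilon_i$. The
simultaneous rotation of $D$ and $S^1$ through $2\pi/3$ permutes these loops and
extends to an isotopy of~$T^3$. So the three signs are equal. Their product
is~$1$, and therefore each of them is~$1$.
\end{proof}

From now on $\xi_*$ carries a fixed grading. The \emph{weight} of a step $f$ in
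$(T^3,\xi_*)$ is $c(\tau_f)$. The weight of a chain is the sum of the weights of
its steps, counted negatively for steps traversed backwards.

\section{Closed chains}
\label{section:closed}
Write $C=\Z/m\Z$ with $m\geq0$.

\begin{prop}
\label{prop:closed}
The weight of a closed chain in $(T^3,\xi_*)$ lies in $mI$.
\end{prop}

Fix a primitive $v\in H$ and put $A=\Lambda/(m,1-z^v)$. It suffices to show that
the weight vanishes in~$A$. Indeed, any finite subset of $H$ injects into
$H/\Z v$ for some~$v$, and $I\cap m\Lambda=mI$.

In this section weights are taken in~$A$, and a \emph{torus} is a convex torus
isotopic to the linear ones dual to~$v$. Two disjoint tori divide $T^3$ into two
\emph{slabs}. We call the pair \emph{good} if at least one slab is overtwisted.
Since $\xi_*\notin\Phi_0$, it is not invariant under a free circle action. So
by~(C2) the complement of any torus is overtwisted, and a pair of equal slopes is
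good. A pair that bounds a basic slice is good by Lemma~\ref{lem:basic}.

\begin{lem}
\label{lem:cut}
Let $T$ be a torus, and $\Delta,\Delta'$ overtwisted discs in $W=T^3\setminus T$.
All chains in $W$ from $\Delta$ to $\Delta'$ have the same weight
$d_T(\Delta,\Delta')$. If $T'$ is a torus disjoint from $T$, $\Delta$
and~$\Delta'$, then $d_T(\Delta,\Delta')=d_{T'}(\Delta,\Delta')$.
\end{lem}

\begin{proof}
If $T$ is bad, all steps in $W$ have weight zero. Otherwise, write
$W=\Sigma\times S^1$, with $\Sigma$ an annulus and $\xi_*$ invariant near the
boundary. Let there be $2k$ dividing points on each circle of~$\partial\Sigma$.
For a step $f$ in~$W$, the structure $\tau_f|_W$ is overtwisted or isotopic to
some~$\xi_\Gamma$. In the second case we call $\Gamma$ the \emph{diagram} of~$f$.

Cap off $\Sigma$ with two discs that carry chord diagrams. Glue the corresponding
invariant solid tori to $W$ so as to obtain~$S^3$, with the circle action
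$(e^{i\varphi}z_1,e^{-i\varphi}z_2)$. The meridian of one of the solid tori can
be any curve that meets the orbits once. An invariant structure on this sphere is
the standard one if its dividing set on $S^2$ is connected, and otherwise it is
overtwisted by~(C2). We claim:

\smallskip
$(*)$ \emph{Fix the meridians. If the two ends of a chain in $W$ are equivalent in
all these spheres, then the chain has weight zero.}
\smallskip

Suppose that the diagram of a step belongs to a bypass triple. Since all Darboux
balls are isotopic, $W$ with this step is isotopic to the triangle structure with
one of its three steps. So we may replace the step by the other two, and
by~(\ref{eqn:bypass}) this does not change the weight of the chain.

Apply this to an arc parallel to $\partial\Sigma$ across three consecutive
dividing points. The two new diagrams have an outermost arc joining the first two,
respectively the last two, of these points. Ignore this arc and repeat, as
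in~\cite{math10}, until two points remain on each boundary circle. Each diagram
now consists of a word $w\in\{0,1\}^{2k-2}$, which records the outermost arcs,
and a core diagram with two arcs.

Let $S^3_w$ be the sphere whose caps join, at each stage, the other consecutive
pair of the three points. A diagram with a different word then has disconnected
closure in~$S^2$. For the word~$w$, the closure is that of the core diagram.

If the core diagram has a closed curve or a boundary-parallel arc, all its
closures are disconnected, so the step joins equivalent discs in every~$S^3_w$.
Its weight is zero as well: the dividing set on $T^2$ has a contractible curve or
is parallel to~$\partial\Sigma$. We may disregard such steps. Any other core
diagram consists of two arcs across the annulus. Two of these that differ by a
Dehn twist form a bypass triple with a diagram that we disregard. So we may assume
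that all remaining steps with the word $w$ have the same diagram.

Let $f,f'$ be two such steps. There is a loop $g$ in $\Xi(W)$ that carries $f$
to~$f'$. Their weights differ by the image of $g$ in~$\widehat H$. In $S^3_w$ each
of them moves a class by a generator of~$C$. By Proposition~\ref{prop:cyclic},
these two generators differ by the image of $g$ in
$\pi_1(\Phi(S^3))=\{\pm1\}$.

These two factors agree in~$A$. Indeed, lifting to $S^3$ as before shows that
$\pi_1(\Phi(W))$ is generated by~$\eta$, by loops that move the summand $\zeta$
around~$W$, and by a toric loop. The first gives $-1$ in both cases, and the
second kind gives~$+1$. The toric loop gives $-z^{\pm v}=-1$ by
Proposition~\ref{prop:weight}, and $-1$ by Lemma~\ref{lem:arf}.

So the steps with the word $w$ contribute a fixed weight, multiplied by the total
displacement of the chain in $K(S^3_w)$. That displacement is zero mod~$m$. This
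proves~$(*)$, and with it the first assertion.

For the second, if both slabs are overtwisted, then $\Delta$ and $\Delta'$ are
equivalent in the complement of either torus, and both sides vanish. Otherwise
both discs lie in one slab, and the other slab $W'$ is tight. If the slopes are
equal, Proposition~\ref{prop:simple} gives a chain that misses both tori. If they
differ, then by (C3) $W'$ contains a convex torus whose dividing curves meet
those of $T$ once each. Take this slope as the meridian on the side of~$W'$. Then
each of our spheres contains an overtwisted disc disjoint from $\Delta$
and~$\Delta'$, and $d_T(\Delta,\Delta')=0$ by~$(*)$. The same holds for~$T'$.
\end{proof}

Thus each torus $T$ has an $A$-torsor $P(T)$ in which every overtwisted disc
missing $T$ defines a point, the differences being given by~$d_T$. For a good pair
there is a unique isomorphism $\rho\co P(T)\to P(T')$ that respects the points
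defined by the discs missing both tori.

\begin{lem}
\label{lem:holonomy}
Let $T_1,\dots,T_r$ be disjoint tori in cyclic order, with consecutive pairs good.
Then the composition of the maps $\rho$ around the cycle is the identity.
\end{lem}

\begin{proof}
If the complement of a slab is overtwisted, a single disc describes all the maps
$\rho$ within that slab. So we may insert or delete tori there. If two of the tori
bound two overtwisted slabs, the compositions through the two slabs are inverse to
each other, and we are done. We assume from now on that this never happens. We may
also assume that the slabs between consecutive tori are tight, since otherwise one
disc misses all the tori.

Subdivide into basic slices and layers with equal boundary slopes. Some basic slice
occurs, since $\xi_*$ is not invariant. A maximal run of layers with equal slopes
is invariant, so its complement is overtwisted, and the run is tight. Its boundary
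tori have two dividing curves. By (C3) it can be absorbed into a neighbour or cut
into basic slices.

We now have a cyclic stack of basic slices. Let the slope turn through~$n\pi$.
By~(\ref{eqn:euler}) at least two tori are mixed. If $n\geq2$, we can insert two
tori, an angle $\pi$ apart, with a mixed torus in the interior of each of the two
slabs. Both slabs are then overtwisted by~(C3). So $n=1$.

The slopes are now the vertices of a polygon in the Farey tessellation. Call a
vertex an ear if its two neighbours are joined by an edge. If $r\geq4$, there are
two non-adjacent ears. They are not both mixed, since that would give two disjoint
overtwisted slabs. An unmixed ear can be deleted, by (C3) and
Lemma~\ref{lem:basic}. That lemma also shows that $r\neq2$, and that for $r=3$ all
three tori are mixed.

The slopes and signs determine the stack, and the map $-\mathrm{id}$ of $T^2$
reverses all signs. So $\xi_*$ is the triangle structure of a bypass triple
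on~$T^2$, with the step $f_i$ in the complement of~$T_i$. The composition is the
translation by plus or minus the sum of the three weights, which is zero
by~(\ref{eqn:bypass}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
Let $\mathcal C$ be the simplicial complex whose simplices are the finite sets of
disjoint tori. By (C3) every slab can be subdivided so that consecutive pairs are
good. Composing the maps $\rho$ gives an isomorphism $P(T)\to P(T')$ for each edge
of~$\mathcal C$. By Lemma~\ref{lem:holonomy} it depends neither on the slab nor on
the subdivision, and these isomorphisms make $P$ a local system on~$\mathcal C$.

The complex $\mathcal C$ is connected, by isotopy discretisation. We show that it
is simply connected. The space of smooth tori in our isotopy class has fundamental
group~$\Z$, generated by a translation~\cite{hatc76}. Given an edge loop, realise
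each edge by an isotopy across one of its slabs. After adding an edge several times
back and forth, through different slabs, we obtain a contractible loop of smooth
tori. Extend it to a family $S_p$, $p\in D^2$, with thin product neighbourhoods.

Take a fine triangulation of $D^2$, with vertices coloured $1,2,3$ so that
neighbours have different colours. Send a vertex $p$ of colour $i$ to a convex
torus close to $S_p\times\{i\varepsilon\}$. This is a simplicial map
to~$\mathcal C$. Along each original edge, all the tori involved miss a torus in
the middle of the other slab. So the boundary of our disc is homotopic to the given
loop.

Hence all the $P(T)$ are identified with a single torsor~$P$. Any two tori that
miss a disc $\Delta$ are isotopic in its complement: shrink $\Delta$ to a point,
and correct an isotopy by translations. By discretisation, $\Delta$ defines a
single point of~$P$. Two disjoint discs miss a common torus, and so does the image
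of a step. Thus the weight of any chain is the difference of the points defined by
its ends.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
(a) If $(T^3,\xi)$ contains a step $f$ with $\tau_f$ tight, then $\xi\in\Phi_*$,
and $\xi$ is isotopic to $\xi_*$ by~\cite{elia89}. In all other cases $K(T^3,\xi)$
is a point by Proposition~\ref{prop:simple}, and $N(T^3,\xi)$ is trivial by
Proposition~\ref{prop:split}.

(b) Write $K=K(T^3,\xi_*)$ and $N=N(T^3,\xi_*)$. The space of graded contact
structures isotopic to $\xi_*$ is connected. Its fundamental group is generated by
$N$ and the translation loops, and the latter act trivially on~$K$.

Let $a=c(\tau)$ for a graded tight structure~$\tau$. Transport from $\tau\#\zeta$
shows that a step of weight $a$ starts at every class in~$K$. Two steps of weight
$a$ are related by a graded loop. If they start at the same class, this loop acts
trivially, so they end at the same class. The steps of weight $a$ therefore define
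a permutation $t(a)$ of $K$ that commutes with~$N$.

Let $G$ be the group generated by these permutations. It acts transitively by
Proposition~\ref{prop:simple}, and freely because it commutes with~$N$. So a closed
chain gives a relation in~$G$. In particular, each graded triangle structure gives
a relation $t(a_3)t(a_2)t(a_1)=1$, where $a_1+a_2+a_3=0$ and $t(0)=1$. We may
multiply the $a_i$ by a common unit.

The triple of a trivial bypass gives $t(-a)=t(a)^{-1}$. Multiplying any triple
by~$-1$, we see that its three permutations commute. Conjugation by $\eta$ is an
automorphism $\iota$ of $G$ that inverts every~$t(a)$.

For $h-g$ primitive put $t_{g,h}=t(z^h-z^g)$. Consider a slope-changing bypass on
two parallel curves. Its three weights are binomials with sum zero, so they are the
sides of a lattice triangle. Varying the coordinates and the grading, we get the
relation $t_{g,h}t_{h,k}=t_{g,k}$ whenever $h-g$ and $k-g$ are part of a basis
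of~$H$. Every basis arises from a fixed one by elementary operations. So these
relations turn each $t_{g,h}$ into a product along a path in the cubical lattice.
A unit square consists of two triangles, so products along closed paths are trivial.
Hence there are elements $x_g\in G$ with
\[ x_0=1,\qquad t_{g,h}=x_g^{-1}x_h.\]

Next consider an arc across three of $2n+2$ parallel curves. The other two members
of its triple have $2n$ curves. Comparing weights shows that for
$a=\pm z^g(1-z^v)^n$ the elements $t(a)$ and $t(z^va)$ commute, and that
\begin{equation}
\label{eqn:fold}
t\bigl((1-z^v)a\bigr)=t(a)\,t(z^va)^{-1}.
\end{equation}

Fix $g$ and a primitive~$v$, and put $y_i=t_{g+iv,\,g+(i+1)v}$. We claim that the
$y_i$ commute. Assume this for indices less than $n$ apart, and let
$a=z^g(1-z^v)^n$. By~(\ref{eqn:fold}), $t(a)$ is $y_0^{\pm1}$ times a word in
$y_1,\dots,y_{n-1}$, and $t(z^va)$ is $y_n^{\pm1}$ times such a word. Since these
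two elements commute, so do $y_0$ and~$y_n$. This proves the claim.

Consequently $x_g^{-1}x_h$ is a product of commuting generators for all $g,h\in H$,
and so it is inverted by~$\iota$. In particular $\iota(x_g)=x_g^{-1}$, and
\[ x_gx_h^{-1}=\iota(x_g^{-1}x_h)=x_h^{-1}x_g.\]
Thus $G$ is abelian. A simply transitive abelian group is its own centraliser, so
$G=N$.

The assignment $z^g-1\mapsto x_g$ defines a homomorphism $I\to N$. By
(\ref{eqn:fold}) it sends each $a=c(\tau)$ to $t(a)$, so it is onto. For a step
of weight~$a$, the element $t(a)$ is the image of a generator of
$N(B,\zeta)\cong C$, by (K3) and Proposition~\ref{prop:split}. So the kernel
contains~$mI$. By Proposition~\ref{prop:closed} it equals~$mI$, and
$N\cong I\otimes C$.

A loop of contact structures acts on the $t(a)$ by changing the grading, that is,
through $\widehat H=\{\pm z^v\}$. The splitting is provided by
Proposition~\ref{prop:split}. \qed

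\begin{proof}[Proof of Corollary~\ref{cor:fp}]
All other components have finitely generated nilpotent fundamental groups. The
group in Theorem~\ref{thm:main}(b) is solvable. By setting two of the three
variables equal to~$1$, we map a subgroup of index two onto the wreath product
$C\wr\Z$, which is not finitely presented. But metabelian quotients of finitely
presented solvable groups are finitely presented~\cite{bist80}.
\end{proof}

\begin{rem}
By the homotopy exact sequence used in~\cite{gekl14}, the contactomorphisms of
$(T^3,\xi_*)$ that are smoothly isotopic to the identity form, up to contact
isotopy, the group $(I\otimes C)\rtimes\{\pm z^v\}$.
\end{rem}

\begin{rem}
For $C=\Z_2$ the signs in Section~\ref{section:weight} could be ignored. We have
avoided relying on this value for the following reason. By Lemma~\ref{lem:solid}, a
contactomorphism of $(S^3,\zeta)$ that preserves an oriented non-loose unknot with
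Thurston--Bennequin invariant $1$ is contact isotopic to the identity. So there
should be as many isotopy classes of such knots as contact mapping classes, whereas
\cite{voge18} lists two of the former and four of the latter. We have not reconciled
these counts, and Theorem~\ref{thm:main} depends on neither.
\end{rem}

\end{document}
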